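\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Quadratic twists with a rational point]{Quadratic twists with a
rational point via the determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

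\begin{abstract}
Granville has conjectured that, for a hyperelliptic curve $y^2=f(t)$ of genus
$g\geq2$, the number of squarefree $|d|\leq X$ for which $dy^2=f(t)$ has a
non-trivial rational point is asymptotic to $\kappa X^{1/(g+1)}$. A lower
bound of this order was known when the irreducible factors of $f$ have small
degree, but in general only with the loss of a factor $(\log X)^2$. We prove
the lower bound of the conjectured order for every $f$. We also obtain it with
the expected constant outside a very sparse set of $X$, and show that the
conjecture is equivalent to its upper bound. The main step is to show that the
squarefree part of a binary form exceeds $B^{2+\delta}$ at almost all points
of height at most $B$. A second application concerns the number of quadratic
twists of an elliptic curve with rank at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

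Let $f\in\Z[t]$ be a separable polynomial of degree $2g+1$ or $2g+2$, where
$g\geq2$. For a squarefree integer $d$, consider the quadratic twist
\begin{equation}\label{twist}
dy^2=f(t).
\end{equation}
A solution $(t,y)\in\Q^2$ is called \emph{non-trivial} if $y\neq0$. We study
the number $N(X)$ of squarefree $d$ with $|d|\leq X$ for which \eqref{twist}
has a non-trivial solution.

Put $r=2g+2$ and $F(a,b)=b^rf(a/b)$. A fraction $t=a/b$ with $f(t)\neq0$ gives
a non-trivial solution for exactly one $d$, the squarefree part of $F(a,b)$.
There are about $X^{2/r}$ fractions of height at most $X^{1/r}$, and Granville
\cite{Gra07} conjectured that
\begin{equation}\label{conj}
N(X)\sim\kappa X^{1/(g+1)}
\end{equation}
for a constant $\kappa>0$. The heuristic is that fractions for which $F(a,b)$
has a large square factor are negligible, and that two fractions rarely give
the same twist unless a symmetry forces them to. Let
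$\Gamma\subset\mathrm{PGL}_2(\Q)$ be the finite group of those $\gamma$ with
$F\circ\gamma=c^2F$ for some $c\in\Q^\times$. The heuristic leads to the value
\begin{equation}\label{kappa}
\kappa=\frac{\kappa_\infty}{2\,\#\Gamma}\prod_p\kappa_p,
\end{equation}
which we take as the definition of $\kappa$. Here
\begin{align*}
\kappa_\infty&=\Vol\{(x,y)\in\R^2:|F(x,y)|\leq1\},\\
\kappa_p&=\int_{\Z_p^2\setminus p\Z_p^2}
p^{\frac4r\lfloor v_p(F(x,y))/2\rfloor}\,dx\,dy.
\end{align*}
The product converges because $\kappa_p=1+O(p^{-2+4/r})$.

The usual way to produce twists, introduced for elliptic curves by Gouv\^ea
and Mazur \cite{GM}, is to find many squarefree values of $F$. The sieve of
Greaves \cite{Gre} does this when no irreducible factor of $F$ has degree
greater than $6$. For such forms, the work of Stewart and Top
\cite[Theorem 1]{ST} gives $N(X)\gg X^{1/(g+1)}$, and Stewart and Xiao
\cite{SX} count the squarefree integers represented by $F$ asymptotically. For
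forms of arbitrary degree, squarefree values are available under the $abc$
conjecture \cite{Gra98}. Under the same hypothesis Granville \cite{Gra07}
proves that $N(X)\leq X^{1/(g-1)+o(1)}$.

For general $f$, the best unconditional lower bound of which we are aware is
\begin{equation}\label{STbound}
N(X)\gg\frac{X^{1/(g+1)}}{(\log X)^2},
\end{equation}
proved by Stewart and Top \cite[Theorem 2]{ST} in 1995. The difficulty is that
a form of large degree is not known to take any squarefree values at all. If
most of its values had a very large square factor, then many fractions might
give the same twist. Logarithmic losses of the same nature occur for integer
arguments in the work of Cutter, Granville and Tucker \cite{CGT} and of Bilu
and Luca \cite{BL}.

Our first result is the lower bound of the conjectured order, with no
hypothesis on the factorisation of $f$.

\begin{theorem}\label{main}
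Let $f\in\Z[t]$ be separable of degree $2g+1$ or $2g+2$, where $g\geq2$. Then
$N(X)\gg_f X^{1/(g+1)}$ for all sufficiently large $X$.
\end{theorem}

The second result concerns the constant.

\begin{theorem}\label{sharp}
Let $f$ be as in Theorem \ref{main} and let $\eps>0$. Consider the inequality
\begin{equation}\label{sharpineq}
N(X)\geq(\kappa-\eps)X^{1/(g+1)}.
\end{equation}
\begin{enumerate}
\item For $Y\geq3$, the set of $X\in[1,Y]$ for which \eqref{sharpineq} fails
can be covered by $O_{f,\eps}(\log\log Y)$ intervals of the form $[W,2W]$.
\item If $N(X)\ll X^{1/(g-1)}$, then \eqref{sharpineq} holds for all
sufficiently large $X$.
\end{enumerate}
\end{theorem}

The hypothesis in part (2) is much weaker than the upper bound in
\eqref{conj}, so the following is immediate.

\begin{corollary}\label{equiv}
The asymptotic formula \eqref{conj} holds if and only if
$N(X)\leq(\kappa+o(1))X^{1/(g+1)}$.
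\end{corollary}

We prove no upper bound for $N(X)$, so \eqref{conj} itself remains open. We
have also been unable to remove the exceptional intervals in Theorem
\ref{sharp}(1) unconditionally.

Both theorems rest on two statements about binary forms, Theorems \ref{large}
and \ref{mult}. We do not try to show that large square factors of $F(a,b)$
are rare. It is enough to know that the squarefree part is slightly larger
than the number of fractions under consideration, because its large prime
factors then determine $a/b$ up to boundedly many choices. To count the
exceptions, we switch from the square factor to its small cofactor. We factor
both in a number field and let the cofactor move along a line. This produces a
surface whose degree grows exponentially with the degree of the field, and to
it we apply the $p$-adic determinant method of Heath-Brown \cite{HB}.

Several of these ingredients have a history in the study of power-free values.
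Passing to the cofactor goes back to Hooley \cite{Hoo}, and the lattice count
of Section \ref{sec:lod} is that of Greaves \cite{Gre}. Factorisation in the
number field was used by Nair \cite{Nair}, and is combined with determinant
methods in \cite{Reuss} and \cite{OAI}. The use of large primes to tell
specialisations apart may be compared with \cite{ST} and \cite{BL}.

\medskip

Stewart and Top proved \eqref{STbound} in order to count twists of large rank.
In Section \ref{sec:rank} we remove the logarithms from that application as
well.

\begin{theorem}\label{rank}
Let $J$ be an abelian variety over $\Q$, and let $h\in\Z[t]$ be separable of
degree $2k-1$ or $2k$, where $k\geq2$. Suppose that the quadratic twist of $J$
by $h(t)$ has rank at least $\rho$ over $\Q(t)$. Then for large $X$ there are
$\gg X^{1/k}$ squarefree $d$ with $|d|\leq X$ such that the twist of $J$ by
$d$ has rank at least $\rho$ over $\Q$.
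\end{theorem}

\begin{corollary}\label{ranktwo}
Let $E/\Q$ be an elliptic curve with $j(E)\neq0,1728$. For large $X$ there are
$\gg X^{1/6}$ squarefree $d$ with $|d|\leq X$ such that the quadratic twist of
$E$ by $d$ has rank at least $2$.
\end{corollary}

This improves the bounds $X^{1/7}/(\log X)^2$ of Stewart and Top
\cite[Theorem 3]{ST} and $X^{1/6}/(\log X)^2$ of Xarles \cite{Xar}.

\section{Main results for binary forms}\label{sec:forms}

In Sections \ref{sec:forms}--\ref{sec:det}, $F\in\Z[x,y]$ is any binary form
of degree $r\geq3$ with non-zero discriminant, and implied constants may
depend on $F$. A rational number is always written as $t=a/b$ with $a,b$
coprime and $b\geq1$. Its height is $H(t)=\max(|a|,b)$. We put
\[
\cR(B)=\{t\in\Q:H(t)\leq B,\ F(a,b)\neq0\},
\]
so that $\#\cR(B)\asymp B^2$ for large $B$. When $F(a,b)\neq0$ we write
\[
F(a,b)=d(t)z(t)^2,
\]
with $d(t)$ a squarefree integer and $z(t)$ a positive integer. We write
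$d_F(t)$ when the form needs to be specified.

\begin{theorem}\label{large}
Let $\delta=1/(100r)$. The number of $t\in\cR(B)$ with
$|d(t)|\leq B^{2+\delta}$ is $o(B^2)$ as $B\to\infty$.
\end{theorem}

The value of $\delta$ is unimportant, but it is essential that the exponent
exceeds $2$. From Theorem \ref{large} we shall deduce that the map
$t\mapsto d(t)$ has bounded fibres away from a set of small density.

\begin{theorem}\label{mult}
For every $\eps>0$ there is a constant $C=C(F,\eps)$ such that, for large $B$,
all but at most $\eps B^2$ elements $t\in\cR(B)$ satisfy
\[
\#\{t'\in\cR(B):d(t')=d(t)\}\leq C.
\]
In particular, $d(t)$ takes $\gg_\eps B^2$ distinct values on any subset of
$\cR(B)$ with at least $2\eps B^2$ elements.
\end{theorem}

\section{Distribution in lattices}\label{sec:lod}

This section collects what can be learned from moduli of size up to about
$B^2$. As usual, $\omega(q)$ is the number of distinct prime factors of $q$.

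\begin{lemma}\label{lattice}
For every $q\geq1$,
\[
\#\{t\in\cR(B):q\mid F(a,b)\}\ll r^{\omega(q)}\Big(\frac{B^2}{q}+1\Big).
\]
\end{lemma}

\begin{proof}
By Hensel's lemma, the number of zeros of $F$ in $\PP^1(\Z/p^k\Z)$ is bounded
independently of $k$, and for all but finitely many $p$ it is at most $r$.
Hence $F$ has $O(r^{\omega(q)})$ zeros in $\PP^1(\Z/q\Z)$. Suppose that
distinct fractions $a/b$ and $a'/b'$ reduce to the same zero. Then $ab'-a'b$
is a non-zero multiple of $q$, so the angle between $(a,b)$ and $(a',b')$ is
at least $q/(2B^2)$. Each zero therefore accounts for $O(B^2/q+1)$ fractions.
\end{proof}

Let $\cE(B)$ be the set of $t\in\cR(B)$ such that $z(t)$ has a prime factor
greater than $B^2\sqrt{\log B}$. This is the set which the squarefree sieve is
unable to control.

\begin{lemma}\label{medium}
For $2\leq Z\leq B^{1/2}$,
\[
\#\{t\in\cR(B)\setminus\cE(B):z(t)>Z\}\ll
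\frac{B^2}{\sqrt Z}+\frac{B^2}{\sqrt{\log B}}.
\]
\end{lemma}

\begin{proof}
For such $t$, either $z(t)$ has a prime factor in $(Z,B^2\sqrt{\log B}]$, or
all its prime factors are at most $Z$. In the second case it has a divisor
$m\in(Z,Z^2]$. By Lemma \ref{lattice}, the number of $t$ is
\[
\ll\sum_{Z<p\leq B^2\sqrt{\log B}}\Big(\frac{B^2}{p^2}+1\Big)
+\sum_{Z<m\leq Z^2}r^{\omega(m)}\frac{B^2}{m^2}.
\]
Now use Chebyshev's bound for the number of primes, together with
$r^{\omega(m)}\ll m^{1/2}$.
\end{proof}

\begin{lemma}\label{small}
Let $0<\eta\leq1$ and $\delta>0$. For $B\geq e^{1/\eta}$, the number of
$t\in\cR(B)$ with
\[
\prod_{\substack{p\mid F(a,b)\\ p\leq B^\eta}}p>B^\delta
\]
is $O(\eta\delta^{-1}B^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lattice}, the sum over $t\in\cR(B)$ of the logarithm of this
product is $\ll B^2\sum_{p\leq B^\eta}(\log p)/p\ll\eta B^2\log B$.
\end{proof}

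\section{Application of the determinant method}\label{sec:det}

The bulk of this section is devoted to the following estimate. Theorems
\ref{large} and \ref{mult} are deduced from it in Section \ref{sec:deduce}.

\begin{proposition}\label{key}
Let $G\in\Z[x,y]$ be an irreducible binary form of degree $n\geq5$, and put
\[
\Delta=2^{n-3}(n-2),\qquad\lambda=\frac{3}{2\sqrt\Delta}.
\]
For $\eps>0$ and $1\leq Y\leq B^n$, the number of $t\in\Q$ with $H(t)\leq B$
and $|d_G(t)|\leq Y$ is
\[
\ll_{G,\eps}B^\eps\,Y^{1-1/(2n)}\big(BY^{-1/n}\big)^{3\lambda/4}.
\]
\end{proposition}

Until the proposition is proved, implied constants may depend on $G$ and
$\eps$, and $B$ is assumed to be large in terms of them.

\subsection{Switching to the cofactor}

Let $K=\Q(\theta)$, where $G(\theta,1)=0$. We denote the embeddings of $K$
into $\Qb\subset\mathbb{C}$ by $\alpha\mapsto\alpha_j$, for $1\leq j\leq n$.
Fix a $\Z$-basis of $\OO_K$ whose first element is $1$, and let $\|\alpha\|$
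be the largest absolute value of the coordinates of $\alpha$ in this basis.

\begin{lemma}\label{factor}
There is a positive integer $c$, divisible by $G(1,0)$, with the following
property. For every $t\in\Q$ there are $\mu,\sigma\in\OO_K$ such that
\[
c(a-b\theta)=\mu\sigma^2,\qquad|\mu_j|\asymp|d_G(t)|^{1/n}\quad(1\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Put $c_0=|G(1,0)|$ and $\alpha=c_0(a-b\theta)$. Then $\alpha\in\OO_K$ has norm
$\pm c_0^{n-1}G(a,b)$. Let $p$ be a prime which divides $G(a,b)$ but not
$c_0\operatorname{disc}(G)$. Then $p\nmid b$, and $a/b$ is a simple root of
$G(x,1)$ modulo $p$. Thus exactly one prime ideal above $p$ divides $\alpha$,
and it has norm $p$. If we write $(\alpha)=\mf m\mf s^2$ with $\mf m$
squarefree, it follows that $N\mf m\asymp|d_G(t)|$.

Fix integral ideals representing the ideal classes of $K$. Let $c_1$ be the
product of their norms, and put $c=c_0c_1^2$. One of these ideals $\mf c$
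makes $\mf{sc}=(\sigma)$ principal. Then $\mu=c(a-b\theta)/\sigma^2$ is an
algebraic integer whose norm has absolute value $\asymp|d_G(t)|$. By
Dirichlet's unit theorem, we may multiply $\sigma$ by a unit so that all the
$|\mu_j|$ have the same order of magnitude.
\end{proof}

We choose one pair $(\mu,\sigma)$ for each $t$. After a dyadic subdivision we
may restrict to those $t$ with $H(t)\leq B$ and
\begin{equation}\label{dyadic}
T^n\leq|d_G(t)|<(2T)^n,
\end{equation}
where $1\leq T\leq Y^{1/n}\leq B$. We call these $t$ the \emph{solutions}.
They satisfy
\[
\|\mu\|\ll T,\qquad\|\sigma\|\ll U:=(B/T)^{1/2}.
\]
Write $\mu=s-\nu$, where $s\in\Z$ is the first coordinate of $\mu$. Then
$s\ll T$, and there are $O(T^{n-1})$ possibilities for $\nu$. For a given
$\nu$ we define the rational functions
\[
x_j(s,t)=\frac{t-\theta_j}{s-\nu_j}\qquad(1\leq j\leq n).
\]
Every solution with this value of $\nu$ satisfies
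\begin{equation}\label{squares}
\sigma_j^2=cb\,x_j(s,t)\qquad(1\leq j\leq n).
\end{equation}

We call $\nu$ \emph{generic} if $\nu_1,\dots,\nu_n$ are distinct and no
M\"obius transformation over $\Qb$ sends $\nu_j$ to $\theta_j$ for every $j$.
A non-generic $\nu$ is a zero of
\[
\det\big(1,\ \theta_j,\ \nu_j,\ \theta_j\nu_j\big)_{1\leq j\leq4}\cdot
\prod_{i<j}(\nu_i-\nu_j).
\]
As a polynomial in $\nu_1,\dots,\nu_n$ this is non-zero, since the determinant
is a Vandermonde determinant when $\nu_j=\theta_j^2$. It is unchanged by
adding a common constant to the $\nu_j$, so it is also non-zero as a
polynomial in the last $n-1$ coordinates of $\nu$. Hence there are only
$O(T^{n-2})$ non-generic values of $\nu$.

\subsection{Geometry of the auxiliary surface}

We need two facts about the surface described by \eqref{squares}. The first
says that it has large degree. The second says that it has no section over the
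$s$-line when $\nu$ is generic.

\begin{lemma}\label{dimension}
Let $\Omega\supseteq\Qb$ be an algebraically closed field and let $D>n$ be an
integer. Consider one of the following two situations.
\begin{enumerate}
\item The value $s\in\Omega\setminus\{\nu_1,\dots,\nu_n\}$ is fixed, and
$L=\Omega(t)$.
\item The $\nu_j$ are distinct, $s$ is a variable, and $L=\Omega(s,t)$.
\end{enumerate}
Let $w_j$ be a square root of $x_j\in L$. Then $L(w_1,\dots,w_n)$ has degree
$2^n$ over $L$. The forms of degree $D$ in $w_1,\dots,w_n$ span an
$\Omega$-vector space of dimension at least $2^{n-2}(D-n)$ in case (1), and at
least $\Delta(D-n)^2/2$ in case (2).
\end{lemma}

\begin{proof}
The function $x_j$ has a simple zero along $t=\theta_j$, where the other $x_i$
have neither a zero nor a pole. So the $x_j$ are independent modulo squares.
This proves the first assertion, and shows that the products
$w_I=\prod_{j\in I}w_j$ are linearly independent over $L$. There are $2^{n-1}$
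sets $I$ with $\#I\equiv D\pmod2$. For each of them, our space contains $w_I$
times every form of degree $m=(D-\#I)/2$ in the $x_j$, and $m\geq(D-n)/2$.

In case (1) the ratio $x_1/x_2$ is non-constant, so the $m+1$ monomials
$x_1^ix_2^{m-i}$ are linearly independent. This gives the stated bound.

In case (2) we claim that the $(n-2)m(m+1)/2$ monomials
\[
x_1^{i}x_2^{m-l-i}x_j^{l}\qquad
(3\leq j\leq n,\quad1\leq l\leq m,\quad0\leq i\leq m-l)
\]
are linearly independent. Given a non-trivial relation, choose a $j$ which
occurs in it, and the largest $l$ which occurs with this $j$. Multiply by
$(s-\nu_j)^l$ and put $s=\nu_j$. We obtain a non-trivial homogeneous relation
between $x_1(\nu_j,t)$ and $x_2(\nu_j,t)$, which is impossible. The dimension
is therefore at least $2^{n-1}(n-2)(D-n)^2/8=\Delta(D-n)^2/2$.
\end{proof}

\begin{lemma}\label{nosection}
Let $\nu$ be generic, and let
$\tau\in\Qb(s)\setminus\{\theta_1,\dots,\theta_n\}$. Then the functions
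$x_j(s,\tau(s))$ are not all equal modulo squares in $\Qb(s)$.
\end{lemma}

\begin{proof}
Suppose that they are. If $\tau$ were constant, then $x_1/x_2$ would have a
simple pole. So $\tau$ has degree $e\geq1$, and we may write it as a quotient
$A/C$ of coprime binary forms of degree $e$. Put $A_j=A-\theta_jC$, and let
$\ell_j$ be the linear form which homogenises $s-\nu_j$.

At each point of $\PP^1$, the parity of the order of $A_j\ell_j$ is
independent of $j$. At most one $A_j$ and at most one $\ell_j$ vanish at that
point, so this order is always even. Hence $A_j=\ell_jS_j^2$ for some form
$S_j$. The fibre of $\tau$ above $\theta_j$ thus has at most $(e+1)/2$ points,
and the Riemann--Hurwitz formula gives
\[
\frac{n(e-1)}2\leq2e-2.
\]
Since $n\geq5$, we must have $e=1$. But then $\tau$ is a M\"obius
transformation with $\tau(\nu_j)=\theta_j$ for all $j$, a contradiction.
\end{proof}

\subsection{Points on curves}

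We quote two uniform results on plane curves.

\begin{enumerate}
\item[(A)] (Heath-Brown \cite[Theorem 4 and Corollary 1]{HB}.) If an
irreducible curve of degree $D$ in $\PP^2_{\Qb}$ has more than $D^2$ rational
points of height at most $B$, then it is defined by a form of degree $D$ with
integer coefficients of size $O_D(B^{O_D(1)})$.
\item[(B)] (Browning and Heath-Brown \cite[Theorem 1]{BHB}; see also
\cite[Lemma 6]{CD}.) Let $Q\in\Z[k,w]$ be irreducible of degree $D$, and let
$S,W\geq2$. Let $M$ be the maximum of $S^iW^j$ over the monomials $k^iw^j$
occurring in $Q$. Then the number of integer zeros of $Q$ with $|k|\leq S$ and
$|w|\leq W$ is
\[
\ll_{D,\eps}(SW)^\eps\exp\Big(\frac{\log S\log W}{\log M}\Big).
\]
\end{enumerate}

The next lemma is a standard consequence of these; compare
\cite[Lemma 7]{CD}.

\begin{lemma}\label{curve}
Let $Q\in\Qb[k,y]$ be irreducible, of total degree at most $D$ and of degree
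$m\geq2$ in $y$. For $2\leq S\leq B$, the number of zeros $(k,y)\in\Z\times\Q$
of $Q$ with $|k|\leq S$ and $H(y)\leq B$ is $O_{D,\eps}(S^{1/2}B^\eps)$.
\end{lemma}

\begin{proof}
These zeros have height at most $B^2$ in $\PP^2$. By (A) we may assume that
$Q$ has integer coefficients of size $B^{O_D(1)}$. Let $q(k)$ be the
coefficient of $y^m$. The zeros with $q(k)=0$ number $O_D(1)$. For the others,
$w=q(k)y$ is a root of
\[
\widetilde Q(k,w)=q(k)^{m-1}Q\big(k,w/q(k)\big)\in\Z[k,w].
\]
This polynomial is irreducible, and monic of degree $m$ in $w$. So $w$ is an
integer, and $|w|\leq W$ for some $W=B^{O_D(1)}$. Now apply (B) to
$\widetilde Q$, for which $M\geq W^m$, and rescale $\eps$.
\end{proof}

\subsection{The determinant}

Put $P=U^\lambda B^\eps$. For a solution $t$, the non-zero integer $cbG(a,b)$
is $O(B^{n+1})$, and so it has at most $(n+2)/\eps$ prime factors greater than
$P$. By Bertrand's postulate there is therefore a set of $O(1)$ primes $p$,
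with $P<p\ll P$, such that each solution has $p\nmid cbG(a,b)$ for at least
one of them. We fix one such $p$ and consider only the solutions with
$p\nmid cbG(a,b)$. As $B$ is large, $p$ is odd and does not divide the
discriminant of $K$. Fix an embedding of $\Qb$ into $\Qb_p$.

For these solutions $t\in\Z_p$. The numbers $t-\theta_j$ are $p$-adic units,
because they are integral and their product is a unit. By Lemma \ref{factor}
the numbers $s-\nu_j$ are units as well. Let $s_0,t_0\in\{0,\dots,p-1\}$ be
the residues of $s$ and $t$. Then $x_j(s_0+u,t_0+v)$ is a power series in
$u,v$ with integral coefficients and unit constant term. Since $p$ is odd, it
has a square root $w_j\in\OO[[u,v]]$, where $\OO$ is the ring of integers of a
finite extension of $\Q_p$. We fix these square roots for each triple
$(\nu,s_0,t_0)$.

For each solution choose a square root $\beta$ of $cb$. It is a unit, and
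\eqref{squares} gives
\[
\sigma_j=e_j\beta\,w_j(s-s_0,t-t_0)\qquad(1\leq j\leq n)
\]
for some signs $e_j\in\{\pm1\}$. By a \emph{class} we mean the set of
solutions with given values of $\nu,s_0,t_0,e_1,\dots,e_n$. The coordinates
$\mathbf y\in\Z^n$ of $\sigma$ are obtained from $\sigma_1,\dots,\sigma_n$ by
a fixed invertible linear map with $p$-integral coefficients. So for each
class there are power series $\psi_1,\dots,\psi_n\in\OO[[u,v]]$, spanning the
same space as the $w_j$, such that
\begin{equation}\label{param}
\mathbf y=\beta\,\boldsymbol\psi(s-s_0,t-t_0)
\end{equation}
for every solution in the class.

\begin{lemma}\label{aux}
Fix a class.
\begin{enumerate}
\item Each value of $s$ is taken by $O(1)$ solutions in the class.
\item If the $\nu_j$ are distinct, there is a non-zero polynomial in
$\Qb[s,t]$ of degree $O(1)$ which vanishes at $(s,t)$ for every solution in
the class.
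\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two parts together. For part (1), put $k=1$ and keep only the
solutions with a given value of $s$. We substitute $u=s-s_0$, so that the
$w_j$ and $\psi_j$ become power series in one variable. For part (2), put
$k=2$.

Let $D>n$ be an integer, and let $R$ be the lower bound for the dimension in
case $(k)$ of Lemma \ref{dimension}. Let $V$ be the least possible sum of the
degrees of $R$ distinct monomials in $k$ variables. Thus $V=R(R-1)/2$ if
$k=1$, and $V=\frac13(2R)^{3/2}+O(R)$ if $k=2$. As $D\to\infty$,
\[
\frac{DR}{V}\longrightarrow
\begin{cases}2^{3-n}&\text{if }k=1,\\ \lambda&\text{if }k=2.\end{cases}
\]
Since $2^{3-n}\leq\lambda$, we may fix $D=O(1)$ such that
$DR/V\leq\lambda+\eps$.

By Lemma \ref{dimension} with $\Omega=\Qb_p$, there are monomials
$M_1,\dots,M_R$ of degree $D$ in $n$ variables such that the power series
$M_i(\boldsymbol\psi)$ are linearly independent. Take any $R$ of our
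solutions, with coordinate vectors $\mathbf y_1,\dots,\mathbf y_R$, and form
the integer
\[
\Theta=\det\big(M_i(\mathbf y_l)\big)_{1\leq i,l\leq R}.
\]
As $1\leq U\leq B^{1/2}$, we have
\[
\Theta\ll U^{DR}\leq U^{(\lambda+\eps)V}\leq\big(PB^{-\eps/2}\big)^V,
\]
and so $|\Theta|<p^V$ for large $B$.

On the other hand, \eqref{param} gives
$\mathbf y_l=\beta_l\boldsymbol\psi(\mathbf u_l)$ with $\beta_l$ a unit and
$\mathbf u_l\in p\Z_p^k$. Expand the series $M_i(\boldsymbol\psi)$ and use
multilinearity. This writes $\Theta$ as a convergent sum of integral multiples
of determinants $\det(m_i(\mathbf u_l))$, where $m_1,\dots,m_R$ are monomials
in $k$ variables. Such a determinant vanishes unless the $m_i$ are distinct,
and in that case it is divisible by $p^V$. Hence $p^V\mid\Theta$, and so
$\Theta=0$.

The vectors $(M_i(\mathbf y))_{i\leq R}$ attached to our solutions therefore
do not span $\Q^R$. So there is a form $\Phi$ of degree $D$ with
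$\Phi(\boldsymbol\psi)\neq0$ which vanishes at all their coordinate vectors.
Rewrite $\Phi$ as a form $\widetilde\Phi$ in $\sigma_1,\dots,\sigma_n$, with
coefficients in $\Qb$, and define a form $\Psi$ of degree $2^{n-1}D$ by
\[
\Psi(W_1^2,\dots,W_n^2)=\prod\widetilde\Phi(\pm W_1,\dots,\pm W_n),
\]
the product being over all choices of signs. By \eqref{squares}, the rational
function $\Psi(x_1,\dots,x_n)$ vanishes at each of our solutions. It is not
identically zero. Indeed, when $W_j=w_j$ one factor in the product is
non-zero, and by Lemma \ref{dimension} all the factors are Galois conjugate.

If $k=1$, this function is a non-zero polynomial in $t$ of degree $O(1)$,
which proves (1). If $k=2$, its numerator is the polynomial required in (2).
\end{proof}

\begin{lemma}\label{classcount}
If $\nu$ is generic, then each class with this value of $\nu$ contains
$O\big(B^\eps(1+T/P)^{1/2}\big)$ solutions.
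\end{lemma}

\begin{proof}
By Lemma \ref{aux}(2), it suffices to count the solutions for which $(s,t)$
lies on a given irreducible curve $Q(s,t)=0$ of degree $O(1)$. By Lemma
\ref{aux}(1), we need only count the values of $s$. We have $s=s_0+pk$ with
$k\ll1+T/P$.

If $Q$ has degree $0$ in $t$, there is only one value of $s$. If $Q$ has
degree at least $2$ in $t$, we apply Lemma \ref{curve} to $Q(s_0+pk,t)$.

In the remaining case the curve is $t=\tau(s)$, for some $\tau\in\Qb(s)$ of
degree $O(1)$. We may assume that $\tau$ is none of the $\theta_j$, since
these are irrational. Let $\xi_j$ be a square root of $x_j(s,\tau(s))$, and
let $\mathcal C$ be the smooth projective curve with function field
$\Qb(s,\xi_1,\dots,\xi_n)$. The functions $s$ and $\xi_j$ have degree $O(1)$
on $\mathcal C$. For each solution, choose a point $\mathfrak q\in\mathcal C$
above $s$. By \eqref{squares} we have $\sigma_j=\pm\beta\xi_j(\mathfrak q)$.
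There are $2^n$ choices of signs, and we treat each of them separately. The
coordinates of $\sigma$ are then $y_i=\beta\eta_i(\mathfrak q)$, where
$\eta_1,\dots,\eta_n$ are fixed functions on $\mathcal C$ which span the same
$\Qb$-vector space as the $\xi_j$.

Choose $i'$ with $\eta_{i'}\neq0$. If every ratio $\eta_i/\eta_{i'}$ belonged
to $\Qb(s)$, then so would every $\xi_j/\xi_1$, contrary to Lemma
\ref{nosection}. So some $\eta=\eta_i/\eta_{i'}$ does not belong to $\Qb(s)$.
The irreducible polynomial relation between $s$ and $\eta$ then has total
degree $O(1)$, and degree at least $2$ in $\eta$. For all but $O(1)$ values of
$s$ we have $\eta_{i'}(\mathfrak q)\neq0$, and then
$\eta(\mathfrak q)=y_i/y_{i'}$ is a rational number of height $O(B)$. A second
application of Lemma \ref{curve} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

For a given $\nu$ there are $O(P\min(P,T))$ non-empty classes. By Lemma
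\ref{classcount}, the generic $\nu$ contribute
\[
\ll T^{n-1}\cdot P\min(P,T)\cdot B^\eps(1+T/P)^{1/2}
\ll B^\eps T^{n-1/2}P^{3/2}
\]
solutions. There are $O(T^{n-1})$ pairs $(\nu,s)$ with $\nu$ non-generic. Each
of them occurs in $O(P)$ classes, so by Lemma \ref{aux}(1) they contribute
$O(T^{n-1}P)$ solutions, which is smaller. In view of the definitions of $P$
and $U$, the number of $t$ with $H(t)\leq B$ which satisfy \eqref{dyadic} is
\[
\ll B^{3\eps}\,T^{n-1/2}(B/T)^{3\lambda/4}.
\]
The exponent of $T$ is positive. Summing over the powers of two
$T\leq Y^{1/n}$ and rescaling $\eps$, we obtain the proposition. \qed

\subsection{Proof of Theorems \ref{large} and \ref{mult}}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{large}]
Write $F$ as an integer times a product of irreducible forms in $\Z[x,y]$.
Since $F$ has non-zero discriminant, there is a positive integer $\varrho$,
divisible by that integer, such that any prime dividing the values of two of
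the factors at a coprime pair also divides $\varrho$.

Suppose first that some irreducible factor $G$ has degree $n\geq5$. Then
$d_G(t)$ divides $\varrho\,d_F(t)$, so we may apply Proposition \ref{key} with
$Y=\varrho B^{2+\delta}$. The resulting exponent of $B$ is at most
\[
2+\delta+\eps-\frac1n+\frac{n-2}{n}\cdot\frac{3\lambda}4
=2+\delta+\eps-\frac1n\left(1-\frac98\sqrt{\frac{n-2}{2^{n-3}}}\right).
\]
For $n\geq5$ we have $(n-2)/2^{n-3}\leq3/4$, and $9\sqrt3/16<39/40$. So the
exponent is less than $2+\delta+\eps-1/(40r)$, which is less than $2$ when
$\eps$ is small.

Now suppose that every irreducible factor has degree at most $4$. If
$p\nmid\varrho$ and $p\mid z(t)$, then $p^2$ divides the value of a single
factor, and so $p\ll B^2$. Hence $\cE(B)$ is empty for large $B$. By Lemma
\ref{medium}, we have $z(t)\leq B^{1/8}$ for all but $o(B^2)$ elements of
$\cR(B)$. If in addition $|d(t)|\leq B^{2+\delta}$, then
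$|F(a,b)|\leq B^{5/2}\leq B^{r-1/2}$. This holds for only $o(B^2)$ pairs with
$|a|,|b|\leq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Let $\delta=1/(100r)$, and let $\eta>0$ be sufficiently small in terms of $F$
and $\eps$. Let $q(t)$ be the product of the primes $p>B^\eta$ which divide
$d(t)$. By Theorem \ref{large} and Lemma \ref{small}, for large $B$ we have
$q(t)>B^2$ for all but at most $\eps B^2$ elements $t\in\cR(B)$. Also
$\omega(q(t))\leq(r+1)/\eta$, since $q(t)\ll B^r$.

Fix such a $t$. If $t'=a'/b'$ has $d(t')=d(t)$, then $q(t)\mid F(a',b')$. By
Lemma \ref{lattice}, there are $O(r^{(r+1)/\eta})$ such $t'\in\cR(B)$.
\end{proof}

\section{Application to Granville's conjecture}\label{sec:gran}

We return to the form $F(a,b)=b^rf(a/b)$, where $r=2g+2\geq6$. It has non-zero
discriminant. Since $f(t)=d(t)\,(z(t)/b^{g+1})^2$, the quantity $N(X)$ is the
number of distinct values of $d(t)$ in $[-X,X]$. Let $C_0$ be a constant such
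that $|F(a,b)|\leq C_0H(t)^r$ for all $t$.

\subsection{Proof of Theorem \ref{main}}

Take $B=(X/C_0)^{1/r}$. Every $t\in\cR(B)$ has $|d(t)|\leq X$. By Theorem
\ref{mult}, $d(t)$ takes $\gg B^2\gg X^{1/(g+1)}$ distinct values on $\cR(B)$.
\qed

\subsection{Fractions with a bounded square factor}

The next lemma explains the shape of the constant \eqref{kappa}.

\begin{lemma}\label{volume}
For every $\eps>0$ there is an $A\geq1$ such that, for large $X$, at least
$(\kappa\,\#\Gamma-\eps)X^{2/r}$ elements $t\in\cR(AX^{1/r})$ satisfy
$|d(t)|\leq X$.
\end{lemma}

\begin{proof}
For a positive integer $M$, let $z_M(a,b)$ be the largest divisor of $M!$
whose square divides $F(a,b)$. It depends only on $(a,b)$ modulo $(M!)^2$, and
it divides $z(t)$. So $0<|F(a,b)|\leq Xz_M(a,b)^2$ implies $|d(t)|\leq X$.

For $m\mid M!$, let $\pi_M(m)$ be the density in $\Z^2$ of the coprime pairs
with $z_M(a,b)=m$. We count coprime pairs in each residue class modulo
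$(M!)^2$. For fixed $M$ and $A$, the number of $t\in\cR(AX^{1/r})$ with
$|F(a,b)|\leq Xz_M(a,b)^2$ is $(K_{M,A}+o(1))X^{2/r}$, where
\[
K_{M,A}=\frac12\sum_{m\mid M!}\pi_M(m)
\Vol\{(x,y)\in[-A,A]^2:|F(x,y)|\leq m^2\}.
\]
As $A\to\infty$ the volume tends to $m^{4/r}\kappa_\infty$. By the Chinese
remainder theorem,
\[
\sum_{m\mid M!}\pi_M(m)m^{4/r}=\prod_p\int_{\Z_p^2\setminus p\Z_p^2}
p^{\frac4r\min(\lfloor v_p(F(x,y))/2\rfloor,\,v_p(M!))}\,dx\,dy,
\]
and this increases to $\prod_p\kappa_p$ as $M\to\infty$. Choosing first $M$
and then $A$ large, we obtain $K_{M,A}>\kappa\,\#\Gamma-\eps$.
\end{proof}

To control coincidences among fractions with $z(t)$ bounded, we argue as in
\cite[Theorem 8]{HB} and \cite{SX}.

\begin{lemma}\label{paucity}
Fix $Z\geq1$. The number of pairs $t,t'\in\cR(B)$ with $d(t)=d(t')$,
$z(t),z(t')\leq Z$ and $t'\notin\Gamma t$ is $O_Z(B^{5/3})$.
\end{lemma}

\begin{proof}
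Fix $z=z(t)$ and $z'=z(t')$, and put $\mathbf v=(a,b)$ and
$\mathbf v'=(a',b')$. Then $(\mathbf v,\mathbf v')$ is a primitive integer
point on the smooth surface
\[
z'^2F(\mathbf v)=z^2F(\mathbf v')
\]
of degree $r$ in $\PP^3$. By Heath-Brown \cite[Theorem 10]{HB}, a smooth
surface of degree $r$ has $O(B^{4/3+16/(9r)+\eps})$ rational points of height
at most $B$ outside its lines. This is $O(B^{5/3})$ as $r\geq6$. The surface
contains finitely many lines, and those not defined over $\Q$ have at most one
rational point each.

It remains to show that $t'\in\Gamma t$ whenever $(\mathbf v,\mathbf v')$ lies
on a rational line in the surface. Let $W\subset\Q^4$ be the corresponding
plane. If $W$ contained a non-zero vector $(\mathbf 0,\mathbf w)$, then
$F(\mathbf v'+u\mathbf w)$ would be a non-zero constant as a polynomial in
$u$. Every linear factor of $F$ would then vanish at $\mathbf w$, which is
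impossible. So $W$ is the graph of a linear map $\gamma$, and
$F\circ\gamma=(z'/z)^2F$. Since $F$ is not a power of a linear form, $\gamma$
is invertible. It therefore defines an element of $\Gamma$, and
$t'=\gamma t$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Call $X$ \emph{bad} if \eqref{sharpineq} fails. We shall show that a large bad
value of $X$ forces a great excess of twists at a smaller scale.

Let $A$ be given by Lemma \ref{volume} with $\eps/4$ in place of $\eps$, and
put $B=AX^{1/r}$. By Lemma \ref{medium} we can fix $Z$ such that, for large
$X$, at most $(\eps/4)X^{2/r}$ elements of $\cR(B)\setminus\cE(B)$ have
$z(t)>Z$. We claim that every sufficiently large bad $X$ satisfies
\begin{equation}\label{many}
\#\cE(B)>\frac\eps4X^{2/r}.
\end{equation}
Suppose that \eqref{many} fails. From the fractions supplied by Lemma
\ref{volume}, discard those in $\cE(B)$, those with $z(t)>Z$, and those
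belonging to a pair counted in Lemma \ref{paucity}. For large $X$, at least
$(\kappa\,\#\Gamma-\eps)X^{2/r}$ fractions remain, and $d(t)$ takes each value
at most $\#\Gamma$ times on them. So \eqref{sharpineq} holds, which proves the
claim.

Let $X$ be large and bad. By \eqref{many} and Theorem \ref{mult}, $d(t)$ takes
at least $c_1X^{2/r}$ distinct values on $\cE(B)$, where $c_1>0$ depends only
on $f$ and $\eps$. For $t\in\cE(B)$ we have $z(t)^2>B^4\log B$. Therefore
\begin{equation}\label{excess}
N(X_1)\geq c_1X^{2/r},\qquad\text{where }X_1=\frac{C_0B^{r-4}}{\log B}.
\end{equation}

As $2/(r-4)=1/(g-1)$, it follows from \eqref{excess} that
\[
N(X_1)\gg(X_1\log X_1)^{1/(g-1)}.
\]
If $N(X)\ll X^{1/(g-1)}$, this can only happen for bounded $X_1$. This proves
part (2).

For part (1), note that $X_1\leq X^{1-4/r}$ when $X$ is large. Put
$c_2=\min(1,(c_1/\kappa)^{r/2})$. If $X^{1-4/r}\leq X'\leq c_2X$, then
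\eqref{excess} gives
\[
N(X')\geq c_1X^{2/r}\geq\kappa X'^{\,2/r},
\]
so $X'$ is not bad. Consequently, if $y$ is large and $X'\leq X$ are bad
numbers in $[y^{1-4/r},y]$, then $X'>c_2X$. The bad numbers in such a range
are thus covered by $O_{f,\eps}(1)$ intervals $[W,2W]$. Finally, $[1,Y]$ is
covered by a bounded interval together with $O(\log\log Y)$ such ranges. \qed

\section{Application to ranks of twists}\label{sec:rank}

We use Silverman's specialisation theorem \cite[Theorem C]{Sil}. It states
that if an abelian variety over $\Q(t)$ has trivial Chow trace, then
specialisation at $t_0\in\Q$ is injective on its $\Q(t)$-points for all but
finitely many $t_0$. The deduction below follows \cite{ST}.

\begin{proof}[Proof of Theorem \ref{rank}]
The twist $J_h$ of $J$ by $h(t)$ has trivial Chow trace; compare
\cite[Lemma 2.7]{CKL}. Indeed, a homomorphism from a constant abelian variety
to $J_h$ becomes, over $\Qb(t,\sqrt h)$, a homomorphism to $J$ which changes
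sign with $\sqrt h$. Homomorphisms between constant abelian varieties are
defined over $\Qb$, so it is zero.

Put $F(a,b)=b^{2k}h(a/b)$. For $t\in\Q$ with $h(t)\neq0$, the fibre of $J_h$
at $t$ is the twist of $J$ by $d(t)$. By Silverman's theorem it has rank at
least $\rho$ for all but finitely many $t$. Take $B$ to be a small constant
multiple of $X^{1/(2k)}$, so that $|d(t)|\leq X$ on $\cR(B)$. Theorem
\ref{mult}, applied to $\cR(B)$ with the exceptional $t$ removed, gives
$\gg B^2\gg X^{1/k}$ distinct values of $d(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranktwo}]
Xarles \cite{Xar} constructs a hyperelliptic curve $y^2=h(t)$ of genus $5$
over $\Q$ with two independent maps $\phi_1,\phi_2$ to $E$. We may take
$h\in\Z[t]$. Let $\iota$ be the hyperelliptic involution. The map
$\phi_i-\phi_i\circ\iota$ is anti-invariant under $\iota$ and differs from
$2\phi_i$ by a constant. These two maps therefore give independent
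$\Q(t)$-points on the twist of $E$ by $h(t)$. Now apply Theorem \ref{rank}
with $k=6$ and $\rho=2$.
\end{proof}

\end{document}
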